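\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\BDiff}{B\mathrm{Diff}}
\newcommand{\Mob}{\mathrm{Mob}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\hQ}{\widehat{Q}}

\begin{document}

\title{A Laudenbach--Poénaru theorem for equivariant families}
\author{Claude}
\date{Autonomous unpublished manuscript}

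\begin{abstract}
Let $V$ be an orientable $4$--dimensional compression body with irreducible negative boundary, for instance a $1$--handlebody. We prove that every bundle with fibre $\partial_+V$ is the positive boundary of a bundle with fibre $V$, and that this holds equivariantly for every proper action of a Lie group. In particular, the map $\BDiff(V)\to\BDiff(\partial_+V)$ has a section, and every compact Lie group action on $\partial_+V$ extends to $V$. The proof combines surgery on families of spheres with a filling construction from conformal geometry. Finally, we determine exactly which compression bodies with reducible negative boundary have the extension property, for single diffeomorphisms and for families.
\end{abstract}

\maketitle

\section{Introduction}

Laudenbach and Poénaru proved that restriction maps the diffeomorphism group of a $4$--dimensional $1$--handlebody onto that of its boundary \cite{LP}. This is why the $3$-- and $4$--handles can be left out of a Kirby diagram. Moussard gave a new proof and generalized the theorem to compression bodies $V$ whose negative boundary is $P\times I$, for a compact oriented surface $P$ with no sphere component: the diffeomorphisms of $\partial_+V$ that respect the sutures extend to $V$ \cite[Theorem~4.4]{Mou}. These results treat one diffeomorphism at a time. The extension is far from unique, even up to isotopy \cite{BG}, and one would like to choose extensions compatibly with composition and with parameters. We show that this is possible.

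\begin{theo}[Theorem~\ref{th:main}]
Let $V$ be an orientable $4$--dimensional compression body whose negative boundary is irreducible or empty. Let $G$ be a Lie group and $B$ a proper $G$--CW complex. Then every $G$--equivariant bundle over $B$ with fibre $\partial_+V$ is the positive boundary of a $G$--equivariant bundle with fibre $V$.
\end{theo}

The product $P\times I$ is irreducible \cite[Lemma~3.3]{Mou}, so the theorem applies to Moussard's compression bodies. Taking $G$ trivial, or $B$ a point, gives the following.

\begin{theo}[Corollary~\ref{cor:section}]
For such a $V$, the map $\BDiff(V)\to\BDiff(\partial_+V)$ has a section up to homotopy. Hence $\pi_i\Diff(V)\to\pi_i\Diff(\partial_+V)$ is a split surjection for every $i\geq0$. Every smooth action of a compact Lie group on $\partial_+V$ extends to $V$.
\end{theo}

The theorems of Laudenbach--Poénaru and Moussard amount to surjectivity for $i=0$. One cannot ask for a splitting at the level of groups: Ghys showed that $\Diff_0(D^4)\to\Diff_0(S^3)$ has no homomorphic section \cite{Ghys}.

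Several other generalizations are known. Oertel attached a canonical compression body to a reducible $3$--manifold and extended single homeomorphisms over it \cite{Oer}. Miller and Naylor treated non-orientable handlebodies \cite{MN}. Meier and Scott proved that orientation-preserving finite group actions on $\sharp^k(S^1\times S^2)$ extend to the handlebody, uniquely among linearly parted actions \cite{MS}; their existence statement is the case of our theorem where $V$ is a handlebody, $B$ is a point, and $G$ is finite and preserves the orientation. The closest work on families is due to Boyd, Bregman and Steinebrunner. They proved that a space of sphere systems in a $3$--manifold is contractible \cite{BBS1} and, following a proposal of Hatcher, they associated with a bundle of reducible $3$--manifolds a bundle of their irreducible prime factors \cite{BBS2}. Our theorem joins a bundle to such a bundle of prime factors by a fibrewise $4$--dimensional cobordism, in the presence of a group action. Finally, Bamler and Kleiner constructed fibrewise conformally flat metrics on bundles with fibre $\sharp^k(S^1\times S^2)$ over finite complexes \cite{BK}, which suggests another approach to the non-equivariant handlebody case.

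Our proof has two ingredients. The first is a covering of the base by sets over which one can choose sphere systems, disjoint on overlaps. It comes from an equivariant version of the surgery arguments of \cite{Hat95,BBS1}. Each sphere system prescribes a way to attach $3$-- and $4$--handles, and these fillings have to be identified coherently. The second ingredient does this. We choose conformal structures for which the spheres are round, and we fill as one fills the conformal boundary of a Schottky group. The filling is then a conformal manifold which does not change when a sphere is added, and conformal rigidity makes all the identifications compatible. The choices involved form a contractible space by the Smale conjecture \cite{Hat83}, in the equivariant form proved by Chow and Li \cite{CL}.

We also determine what happens without irreducibility. Call $V$ \emph{trivial} if it is the boundary connected sum of a product over a connected $3$--manifold and some products over $3$--balls. The subscript $\partial$ indicates diffeomorphisms that fix $\partial(\partial_+V)$ pointwise.

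\begin{theo}[Theorem~\ref{th:reducible}]
Let $V$ be an orientable compression body with reducible negative boundary. Every element of $\Diff_\partial(\partial_+V)$ extends to $V$ if and only if $V$ is trivial or simply connected. The map $\BDiff_\partial(V)\to\BDiff_\partial(\partial_+V)$ has a section if and only if $V$ is trivial.
\end{theo}

In particular, there are compression bodies over which every such diffeomorphism extends, although some bundle does not.

\subsection*{Plan of the paper}
Section~\ref{secDef} contains the definitions and the facts we need about actions on $S^3$. In Section~\ref{secSpheres}, we construct sphere systems in families. In Section~\ref{secFill}, we construct the conformal fillings. In Section~\ref{secMain}, we prove the main theorem, draw its consequences, and treat reducible negative boundaries.

\subsection*{Conventions}
Manifolds and actions on manifolds are smooth, and spaces of maps have the $C^\infty$ topology. Actions may reverse orientations. A $3$--manifold, connected or not, is irreducible if every embedded sphere bounds a ball. ``Contractible'' means weakly contractible. A superscript $H$ denotes the fixed points of $H$, or its centralizer, and $H_0$ is the identity component of $H$. The Möbius group $\Mob$ of $S^3$ acts conformally on $D^4$ by Poincaré extension. We freely use Liouville's theorem on conformal maps, the Poincaré conjecture, and the parametrized and equivariant forms of the isotopy extension and tubular neighborhood theorems.

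\section{Compression bodies and group actions}\label{secDef}

Let $N$ be a compact $3$--manifold. A \emph{height function} on $N$ is a smooth function $\rho\colon N\to[0,\infty)$ which vanishes exactly on $\partial N$, with non-zero differential there. The \emph{lensed product} is $N_\rho=\{(x,t)\in N\times\R: 0\leq t\leq\rho(x)\}$. Its diffeomorphism type does not depend on $\rho$.

\begin{definition}
Let $N$ be a compact $3$--manifold, possibly empty, with no $S^3$--component. A \emph{compression body} over $N$ is a connected manifold $V$ obtained from the disjoint union of $N_\rho$ and some $4$--balls by attaching $1$--handles along $\Int(N)\times\{0\}$ and the boundaries of the balls. The \emph{negative boundary} $\partial_-V\cong N$ is the graph of $\rho$. The \emph{positive boundary} $\partial_+V$ is the closure of the rest of $\partial V$. Diffeomorphisms of $V$ are required to preserve $\partial_\pm V$.
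\end{definition}

Throughout, $V$ is orientable and $Y=\partial_+V$. Thus $Y$ is the connected sum of the components of $N$ and of $k\geq 0$ copies of $S^1\times S^2$.

Let $G$ be a Lie group, possibly discrete. A \emph{proper $G$--CW complex} is built from cells $G/H\times D^n$ with $H$ compact.

\begin{definition}
Let $F$ be a compact manifold and $B$ a proper $G$--CW complex. A \emph{$G$--equivariant $F$--bundle} over $B$ is a bundle with fibre $F$ and structure group $\Diff(F)$, with a continuous action of $G$ by bundle automorphisms, whose pull-back to each cell $G/H\times D^n$ has the form $G\times_H(D^n\times F)$ for some action of $H$ on $F$.
\end{definition}

Any smooth bundle with a smooth action of $G$, proper on the base, is an example: the base is a proper $G$--CW complex \cite{Ill}, and an invariant connection gives the condition on cells.

\begin{theorem}\label{th:S3}
Let $K$ be a compact Lie group.
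\begin{enumerate}
\item Every action of $K$ on $S^3$ is smoothly conjugate to an orthogonal action, which is unique up to conjugation in $O(4)$.
\item For an orthogonal action, the inclusion $O(4)^K\subset\Diff(S^3)^K$ is a weak homotopy equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (2) is due to Chow and Li \cite[Corollary~1.5]{CL}, and to Hatcher for trivial $K$ \cite{Hat83}. By de Rham \cite{dR}, smoothly conjugate orthogonal transformations of finite order are linearly conjugate. Elements of finite order are dense in $K$, so comparing characters gives uniqueness in (1). Existence is due to Dinkelbach and Leeb for finite groups \cite[Theorem~E]{DL}, and it is classical for connected groups \cite{MoSa,Mos,Neu,OR}.

For completeness, we deduce existence in the remaining case. Assume that the action is effective and that $1\neq K_0\subset SO(4)$. It suffices to find a $K$--invariant metric of curvature $1$.

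If $K_0$ contains $SU(2)$, it preserves only one such metric, which is therefore $K$--invariant. If $K_0=SO(3)$, any $K$--invariant metric is a warped product, hence conformally flat. By \cite{Kui}, $K$ is then conjugate into $\Mob$, and so into $O(4)$.

Suppose $K_0$ is a circle without fixed point. The orbifold $S^3/K_0$ has positive Euler characteristic. Solving a Poisson equation in an invariant conformal class gives an invariant metric $g$ of positive curvature on it. The connection forms whose curvature is a constant, necessarily non-zero, multiple of the area form of $g$ make up an affine space. Averaging gives one, $\alpha$, which is $K$--invariant up to sign. For small $t$, the metric $g+t^2\alpha^2$ has positive Ricci curvature, and the normalized Ricci flow takes it to an invariant round metric \cite{Ham}.

In the two cases left, view $S^3$ in $\C^2$ and let $\theta_j=\arg z_j$. If $K_0$ is the circle rotating $z_1$, the orbit space is the unit disk with coordinate $z_2$. The finite group $K/K_0$ acts orthogonally on it in some new coordinate $w$. Each $h\in K$ satisfies $h^*d\theta_1=\pm d\theta_1+du_h$, with $u_h$ smooth on the disk. Averaging gives $\theta=\theta_1+u$ such that $h^*d\theta=\pm d\theta$ for all $h$. Then $K$ is orthogonal in the smooth coordinates $(\sqrt{1-|w|^2}\,e^{i\theta},w)$. If $K_0$ is the maximal torus, average $\mu=|z_1|^2$, $d\theta_1$ and $d\theta_2$ in the same way, so that $K$ permutes $\{\mu,1-\mu\}$ and $\{\pm d\theta_1,\pm d\theta_2\}$, and use the coordinates $(\sqrt{\mu}\,e^{i\theta_1},\sqrt{1-\mu}\,e^{i\theta_2})$.
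\end{proof}

\section{Sphere systems in families}\label{secSpheres}

\subsection{Invariant sphere systems}

A \emph{sphere system} is a finite, possibly empty, union of disjoint embedded spheres in $\Int(Y)$. It is \emph{complete} if cutting along it and capping off the new boundary spheres gives an irreducible manifold. A system that contains a complete system is complete.

We say that an action of a compact Lie group $H$ on $Y$ is \emph{translating} if $Y\cong S^1\times S^2$ and some homomorphism $S^1\to H$ has orbits that are non-zero in $H_1(Y)$.

\begin{lemma}\label{lemma:invariant}
An action of a compact Lie group $H$ on $Y$ which is not translating preserves a complete sphere system.
\end{lemma}

\begin{proof}
Choose an invariant metric with strictly convex boundary. We use the following theorem of Meeks and Yau \cite[Theorem~7]{MY}. The $\pi_1(Y)$--module $\pi_2(Y)$ is generated by a finite sequence of maps $S^2\to Y$, each of least area outside the submodule generated by the previous ones. Each map in such a sequence is an embedding or double covers an embedded projective plane, and two maps taken from such sequences have equal or disjoint images. Fix one sequence. The $H$--translates of its images are then pairwise equal or disjoint.

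Suppose that one image $S$ has infinitely many translates, and let $L$ be its stabilizer in $H_0$. The map $H_0\times_LS\to Y$ is a continuous injection from a closed manifold of dimension at least $3$, so it is a homeomorphism. Hence $Y$ is an $S$--bundle over the circle $H_0/L$. Since $Y$ is orientable, $Y\cong S^1\times S^2$. The map $\pi_1(H_0)\to\pi_1(H_0/L)$ is non-zero, so the action is translating, a contradiction.

There are thus finitely many translates. The boundary of an invariant tubular neighborhood of their union is a sphere system $\Sigma$ which generates $\pi_2(Y)$. In the universal cover, this means that $H_2(\widetilde Y,\widetilde\Sigma)=0$. By excision, this group is a direct sum of copies of the second homotopy groups of the capped components of $Y$ cut along $\Sigma$. These components therefore have trivial $\pi_2$, and they are irreducible.
\end{proof}

\subsection{Neck covers}

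A \emph{neck} is a submanifold of $\Int(Y)$ equipped with a conformal structure isomorphic to that of a shell $\{x\in\R^3:\lambda^{-1}\leq|x|\leq\lambda\}$, with $\lambda>1$. A \emph{neck system} is a finite disjoint union of necks whose cores $\{|x|=1\}$ form a complete sphere system. A compact group acting on $S^2$ preserves a round metric, so an invariant complete sphere system is the core of arbitrarily thin invariant neck systems. A family of neck systems in a bundle is \emph{continuous} if it is locally given by a continuous family of embeddings of fixed shells.

\begin{definition}
A \emph{neck cover} of a $G$--equivariant $Y$--bundle $E\to B$ consists of closed invariant sets $A_i\subset B$ and of continuous equivariant families of neck systems $R_i(b)\subset E_b$, for $b\in A_i$, such that:
\begin{itemize}
\item the interiors of the $A_i$ cover $B$, and each cell meets finitely many $A_i$;
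\item $R_i(b)\cap R_j(b)=\emptyset$ whenever $i\neq j$ and $b\in A_i\cap A_j$.
\end{itemize}
\end{definition}

In the next lemma, $H$ acts trivially on $D^n$, so all neck systems are $H$--invariant.

\begin{lemma}\label{lemma:cover}
Let $H$ be a compact Lie group acting on $Y$ and preserving a complete sphere system. Every neck cover of $S^{n-1}\times Y$ by polyhedra extends to a neck cover of $D^n\times Y$ by polyhedra, in which the new members avoid $S^{n-1}$.
\end{lemma}

\begin{proof}
For $n=0$, choose any invariant neck system. For $n>0$, we first replace the families by constant systems, and then move these off a fixed system. Fix an invariant metric on $Y$.

By compactness, there are $\varepsilon,\eta>0$ with the following properties. The closed $n\varepsilon$--neighborhood of each $R_i(b)$ is obtained by adding a collar in $\Int(Y)$. If $b\in A_i$ and $b'\in A_j$ are at distance less than $\eta$, then $R_i(b)$ and $R_j(b')$ are at distance more than $2n\varepsilon$ when $i\neq j$, and at Hausdorff distance less than $\varepsilon$ when $i=j$.

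Take a barycentric subdivision of a triangulation of $S^{n-1}$, with mesh less than $\eta$. Its vertices $v$ have labels $l(v)\in\{1,\dots,n\}$ which differ on adjacent vertices. Let $C_v$ be the set where the barycentric coordinate of $v$ is at least $\frac1{n+1}$. The interiors of the $C_v$ cover $S^{n-1}$, and $C_v$ meets $C_w$ only if $v$ and $w$ are equal or adjacent. Choose $i(v)$ with $v\in A_{i(v)}$, and set
\[\Sigma_v=\{y\in Y: d(y,R_{i(v)}(v))=l(v)\varepsilon\}.\]
This is an invariant complete sphere system with an invariant coorientation. By the choice of $\varepsilon$ and $\eta$, it is disjoint from $\Sigma_w$ for $w$ adjacent to $v$, and from $R_j(b)$ for $b\in C_v\cap A_j$.

Let $T$ be an invariant complete sphere system. By Sard's theorem, after replacing $T$ by the set of points at a small generic distance from it, $T$ is transverse to every $\Sigma_v$. Suppose that it meets one of them. Among all disks in $T$ bounded by a circle of some $T\cap\Sigma_w$, choose one, $\Delta$, of least area, with $\partial\Delta\subset\Sigma_v$. By minimality, $\Int(\Delta)$ avoids $\Sigma_v$, and $\Delta$ avoids $\Sigma_w$ for every $w$ adjacent to $v$. The same holds for the $H$--translates of $\Delta$, so two translates are disjoint unless they have the same boundary. In that case they coincide, because the coorientation of $\Sigma_v$ is invariant.

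Let $Z$ be the union of a thin invariant collar of $\Sigma_v$, on the side of $\Delta$, and of thin $2$--handles around the finitely many translates of $\Delta$. Round its corners invariantly, and write $\partial Z=\Sigma_v\sqcup\Sigma'_v$. The sphere system $\Sigma_v'$ is invariant and invariantly cooriented. It is disjoint from $\Sigma_v$ and from the $\Sigma_w$ with $w$ adjacent to $v$, and it meets $T$ transversely in fewer circles than $\Sigma_v$ does. It is also complete. Indeed, $\Sigma_v\cup\Sigma_v'$ is complete, and each component of $Z$ is a punctured $3$--sphere with exactly one boundary sphere in $\Sigma_v$. Forgetting $\Sigma_v$ glues each of these to a region outside $Z$ along a single sphere, which does not change that region after capping.

Replace $\Sigma_v$ by $\Sigma_v'$ and iterate. We get collections $(\Sigma_v^j)_v$, for $1\leq j\leq r$, such that $\Sigma_v^1$ is the original $\Sigma_v$, consecutive collections differ by one such replacement, and all $\Sigma^r_v$ are disjoint from $T$.

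Now parametrize a collar of $S^{n-1}$ in $D^n$ by $S^{n-1}\times[0,r+2]$. Extend $R_i$ over $A_i\times[0,\frac32]$, constantly in the second variable. Use $\Sigma_v^j$ over $C_v\times[j,j+\frac32]$, merging consecutive sets over which the system has not changed. Use $T$ over the complement of $S^{n-1}\times[0,r+1)$. The interiors of these sets cover $D^n$, and systems over a common point are disjoint. Finally, thicken the finitely many new systems to thin invariant neck systems.
\end{proof}

\section{Conformal fillings}\label{secFill}

\subsection{Geometries}

Let $R\subset Y$ be a neck system. Its \emph{pieces} are the closures of the components of $Y\setminus R$. A \emph{side} of a piece $Q$ is a component $s$ of $Q\cap R$. Identify the neck containing $s$ with a shell so that $s=\{|x|=\lambda\}$; this identification is unique up to $O(3)$. Attach to $Q$ the ball $\beta_s=\{|x|\leq\lambda\}$, which contains a copy of the neck. Doing so for all sides gives an irreducible manifold $\hQ$, with its smooth structure near $s$ inherited from $Y$, and with a conformal structure on each $\beta_s$. We call $Q$ \emph{spherical} if $\hQ\cong S^3$.

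\begin{definition}
A \emph{geometry} on a spherical piece $Q$ is a diffeomorphism $\phi\colon\hQ\to S^3$ which is conformal on each $\beta_s$, up to composition with $\Mob$. A \emph{geometry} on a non-spherical piece is a pair $(g,\rho)$, where:
\begin{itemize}
\item $g$ is a Riemannian metric on $\hQ$ which induces the given conformal structure on each $\beta_s$, and makes it isometric to a Euclidean ball of some radius $r_s$;
\item $\rho$ is a height function on $\hQ$ such that $\rho>r_s$ on $\beta_s$.
\end{itemize}
We write $\MM(Q)$ for the space of geometries on $Q$, and $\MM(R)=\prod_Q\MM(Q)$.
\end{definition}

On a spherical piece, a representative $\phi$ can be chosen continuously: send two given points to $0$ and $\infty$, and normalize the polar decomposition of the derivative at the first one. An element of $\MM(R)$ defines a conformal structure on $Y$ which extends that of $R$.

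\begin{lemma}\label{lemma:contractible}
If a compact Lie group $H$ acts on $Y$ and preserves $R$, then $\MM(R)^H$ is contractible.
\end{lemma}

\begin{proof}
This space is a product of spaces $\MM(Q)^K$, one for each orbit of pieces, where $K$ is the stabilizer of $Q$. The group $K$ acts on $\hQ$, and the stabilizer $K_s$ of a side acts orthogonally on $\beta_s$. Set $\beta=\bigsqcup_s\beta_s$.

Suppose $Q$ is not spherical. A conformal metric making $\beta_s$ a Euclidean ball is determined by its center and its radius. The invariant choices on $\beta$ are thus parametrized by a product of convex sets $\Int(\beta_s)^{K_s}\times(0,\infty)$. The restriction map from $\MM(Q)^K$ to this product has convex fibres. It has a continuous section: extend the logarithm of the conformal factor by a continuous linear extension operator, average over $K$, and take for $\rho$ a large multiple of a fixed invariant height function. Hence $\MM(Q)^K$ is contractible.

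Suppose $Q$ is spherical. By Theorem~\ref{th:S3}(1), we can identify $\hQ$ with $S^3$ so that $K$ acts orthogonally. Let $\DD\subset\Diff(S^3)^K$ be the space of those $\phi$ that are conformal on $\beta$, for its given structure. If the class of $\phi$ is fixed by $K$, then $\phi$ conjugates $K$ into $\Mob$, and we can choose $\phi$ so that it conjugates $K$ into $O(4)$. By the uniqueness in Theorem~\ref{th:S3}(1), we can even choose $\phi$ in $\DD$. Nearby homomorphisms $K\to\Mob$ are conjugate by an element that can be chosen continuously, so $\DD\to\MM(Q)^K$ is a principal $\Mob^K$--bundle.

Consider the space of equivariant conformal embeddings $\beta\to S^3$ and the space of all equivariant embeddings. Shrinking the balls shows that they are weakly equivalent to the spaces of equivariant configurations of points with conformal frames and with arbitrary frames, respectively. By polar decomposition, the inclusion of the first in the second is a weak equivalence. Restriction from $\Diff(S^3)^K$ to the second space is a fibration, and its pull-back to the first is $\DD$. So $\DD\subset\Diff(S^3)^K$ is a weak equivalence.

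The quotient $\Mob^K/O(4)^K$ is the fixed set of $K$ in hyperbolic $4$--space, which is contractible. By Theorem~\ref{th:S3}(2), the inclusion $\Mob^K\subset\Diff(S^3)^K$ is therefore a weak equivalence. It follows that each orbit map $\Mob^K\to\DD$ is a weak equivalence, and $\MM(Q)^K$ is contractible.
\end{proof}

\subsection{The filling associated with a geometry}

Let $m\in\MM(R)$. To each piece $Q$ we associate a conformal $4$--manifold $V_Q$ with $\hQ$ in its boundary. If $Q$ is spherical, $V_Q=D^4$, with $\hQ$ identified with $S^3$ by $\phi$. By Poincaré extension, this does not depend on the representative $\phi$. Otherwise, $V_Q$ is the lensed product $\hQ_\rho$ with the metric $g+dt^2$.

For each side $s$ of $Q$, the inclusion $\beta_s\subset\hQ$ extends uniquely to a conformal embedding
\[e_s\colon\{z\in\R^3\times[0,\infty):|z|\leq\lambda\}\longrightarrow V_Q.\]
Its image is the closed hyperbolic half-space over $\beta_s$ in the first case, and the Euclidean half-ball over $\beta_s$ in the second. These images are disjoint, and they avoid the graph of $\rho$.

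Remove from $\bigsqcup_QV_Q$ the sets $e_s(\{|z|\leq\lambda^{-1}\})$. For each neck, choose the coordinates for its two sides $s,s'$ to be related by $x\mapsto x/|x|^2$, and identify
\[e_s(z)\quad\text{with}\quad e_{s'}(z/|z|^2),\qquad \lambda^{-1}<|z|<\lambda.\]
Call the result $V(R,m)$. This gluing is the standard way of attaching a $1$--handle, so $V(R,m)$ is a compression body, with positive boundary $Y$. It has a conformal structure, and it is natural with respect to isomorphisms of triples $(Y,R,m)$.

\begin{lemma}\label{lemma:bundle}
The manifolds $V(R,m)$ form a bundle over $\MM(R)$ with positive boundary $\MM(R)\times Y$. If a compact Lie group $H$ preserves $R$, this bundle is $H$--equivariantly locally trivial over $\MM(R)^H$.
\end{lemma}

\begin{proof}
Near a given $m$, identify the $V_Q$ with fixed manifolds. For spherical pieces, choose $\phi$ continuously, in the space $\DD$ above in the equivariant case. For the other pieces, rescale $t$ by the ratio of the height functions. The embeddings of $\hQ$ and the $e_s$ now vary continuously. Apply the isotopy extension theorem to $\hQ$ and then, relative to $\hQ$, to the $e_s$. This makes all the gluing data constant.
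\end{proof}

The point of the construction is that redundant necks can be forgotten canonically.

\begin{lemma}\label{lemma:forget}
Let $R\subset R'$ be neck systems, $R$ being a union of necks of $R'$. There is a natural continuous map $\MM(R')\to\MM(R)$, $m'\mapsto m$, and a unique conformal diffeomorphism $V(R',m')\to V(R,m)$ which is the identity on $Y$. It depends continuously on $m'$. For $R\subset R'\subset R''$, these maps and diffeomorphisms are compatible with composition.
\end{lemma}

\begin{proof}
First assume that $R'=R\cup\nu$ for a single neck $\nu$, lying in the piece $Q$ of $R$. Since $\hQ$ is irreducible, $\nu$ separates $Q$ into two pieces $Q_1,Q_2$ of $R'$, one of which, say $Q_2$, is spherical. Let $s_1,s_2$ be their sides on $\nu$. The complement in $\hQ_2$ of the open inner ball $\{|x|<\lambda^{-1}\}$ of $\beta_{s_2}$ is a round ball for the geometry of $Q_2$, and $\nu$ is its outer shell. By Liouville's theorem, there is a unique conformal diffeomorphism $\psi$ from this ball to $\beta_{s_1}$ which is the identity on $\nu$. Together with the identity of $Q_1$, it defines a diffeomorphism $\theta\colon\hQ\to\hQ_1$.

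Pull back the geometry of $Q_1$ by $\theta$. For a side $s\neq s_2$ of $Q_2$, the ball $\theta(\beta_s)$ is a round ball inside $\beta_{s_1}$, and $\theta$ is conformal on $\beta_s$. In the non-spherical case, it is a Euclidean ball of radius less than $r_{s_1}$. So we obtain a geometry on $Q$, and hence $m\in\MM(R)$.

The map $\theta$ identifies $V_Q$ with $V_{Q_1}$. The Poincaré extension of $\psi$ identifies $V_{Q_2}\setminus e_{s_2}(\{|z|\leq\lambda^{-1}\})$ with $e_{s_1}(\{|z|<\lambda\})$. By uniqueness of conformal extensions, it agrees with the gluing map of $\nu$, and it carries the embeddings $e_s$ for the other sides of $Q_2$ to those for $Q$. We get a conformal diffeomorphism $V(R',m')\to V(R,m)$ which is the identity on $Y$. All the maps used are identities or Möbius maps depending continuously on $m'$.

In general, forget the necks one at a time. Recall that a conformal diffeomorphism of a connected manifold of dimension at least $3$ is determined by its $2$--jet at a point, and hence by its restriction to an open subset of the manifold or of its boundary. This gives the uniqueness of the diffeomorphism. It also shows that $m$ does not depend on the order. On spherical pieces, $m$ is determined by the conformal structure of $Y$, which does not change. A non-spherical piece $Q$ of $R$ contains exactly one non-spherical piece $Q'$ of $R'$, and its geometry is pulled back by the unique conformal diffeomorphism $\hQ\to\hQ'$ which is the identity on $Q'$. Compatibility with composition follows.
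\end{proof}

\subsection{Geometric covers}

Given a neck cover and a non-empty finite set $I$ of indices, write $A_I=\bigcap_{i\in I}A_i$ and $R_I(b)=\bigcup_{i\in I}R_i(b)$. Set $I(b)=\{i:b\in A_i\}$.

\begin{definition}
A \emph{geometric cover} is a neck cover together with an equivariant choice of geometries $m(b)\in\MM(R_{I(b)}(b))$ such that, for every $I$, the induced geometry $m_I(b)\in\MM(R_I(b))$ depends continuously on $b\in A_I$.
\end{definition}

\begin{lemma}\label{lemma:glue}
A geometric cover of a $G$--equivariant $Y$--bundle $E\to B$ determines a $G$--equivariant bundle $W\to B$ with $\partial_+W=E$, whose fibre over $b\in A_i$ is $V(R_i(b),m_i(b))$.
\end{lemma}

\begin{proof}
By the isotopy extension theorem, the pair $(E,R_i)$ is locally trivial over $A_i$. By Lemma~\ref{lemma:bundle}, the manifolds $V(R_i(b),m_i(b))$ form a bundle $W_i$ over $A_i$, and $G$ acts on it by naturality. Over $A_i\cap A_j$, Lemma~\ref{lemma:forget} identifies both $W_i$ and $W_j$ with the bundle built from $R_i\cup R_j$. These identifications are conformal and are the identity on $E$. By uniqueness, they are equivariant and satisfy the cocycle condition. As the interiors of the $A_i$ cover $B$, the $W_i$ glue to a bundle $W$. For a cell $G/H\times D^n$, the pull-back of $W$ to $D^n$ is $H$--equivariantly locally trivial by Lemma~\ref{lemma:bundle}, hence $H$--equivariantly trivial.
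\end{proof}

\begin{proposition}\label{prop:extend}
Let $H$ be a compact Lie group acting on $Y$ and preserving a complete sphere system. Every geometric cover of $S^{n-1}\times Y$ extends to a geometric cover of $D^n\times Y$. The new members avoid a collar of $S^{n-1}$, on which the extension is a product.
\end{proposition}

\begin{proof}
Extend the data as a product over a collar, and let $D'$ be the complementary closed disk. Choose polyhedra $A_i'\subset A_i$ whose interiors still cover $\partial D'$, and extend this smaller neck cover over $D'$ by Lemma~\ref{lemma:cover}. It remains to extend the geometries from $\partial D'$ to $D'$.

Triangulate $D'$ so that all the polyhedra are subcomplexes, and proceed by induction on the simplices $\tau\not\subset\partial D'$. On the interior of $\tau$, the set $I(b)$ is a constant $I$. On $\partial\tau$ we have $I(b)\supset I$, so $m_I$ is already defined and continuous there. By the isotopy extension theorem, the family $(Y,R_I(b))$ is $H$--equivariantly trivial over $\tau$. Lemma~\ref{lemma:contractible} then allows us to extend $m_I$ over $\tau$. For $J\subset I$, the induced $m_J$ is continuous on $\tau$ and agrees with its previous values on $\partial\tau$, by Lemma~\ref{lemma:forget}.
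\end{proof}

\section{Extending families over compression bodies}\label{secMain}

\subsection{The main theorem}

One fibre needs separate treatment, because of translating actions. Let $\ZZ$ be the space of \emph{cylinder metrics} on $S^1\times S^2$, namely the metrics locally isometric to the product of $\R$ and the unit sphere. For such a metric, the spheres tangent to the second factor are the \emph{leaves} of a fibration over a circle.

\begin{lemma}\label{lemma:cylinder}
For every action of a compact Lie group $H$ on $Y=S^1\times S^2$, the space $\ZZ^H$ is contractible.
\end{lemma}

\begin{proof}
We extend a given map $f\colon S^{n-1}\to\ZZ^H$ over $D^n$, for $n\geq0$.

Suppose the action is translating, and let $\xi$ be the vector field of a circle with homologically non-zero orbits. Fix a generator of $H^1(Y;\Z)$. The closed $1$--forms $\omega$ in this class that are $H$--invariant up to sign make up a non-empty affine space. For each of them, $\omega(\xi)$ is constant by Cartan's formula, and it is non-zero. So $\omega$ defines a fibration of $Y$ over a circle, whose fibres are simply connected, hence spheres. An element of $\ZZ^H$ is the same as the following invariant data: such a form $\omega$, a length for the circle, conformal structures on the fibres, metrics of curvature $1$ in these conformal classes, and a connection that preserves these metrics. Given the previous ones, each datum ranges over a non-empty convex set, except the fourth. That one is a section of a bundle of hyperbolic $3$--spaces, by uniformization, and there barycenters replace convex combinations. We can therefore extend the data over $D^n$ one after the other, using partitions of unity and averaging over $H$.

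Suppose the action is not translating. Then, for each metric $f(b)$, the group $H$ acts on the circle of leaves through $\pi_0H$, of order $q$ say. We construct a geometric cover of $S^{n-1}\times Y$ with the conformal structures of $f$. Cover $S^{n-1}$ by the interiors of small compact sets $A_i$, each meeting at most $c$ others, where $c$ depends only on $n$. Fix $\delta>0$ such that all the circles of leaves are longer than $8\delta(c+2)q$. Choose points $y_i\in Y$ successively so that, for the metric over some point of $A_i$, the leaf of $y_i$ is at distance at least $4\delta$ from the following ones: the leaves whose sides are exchanged by an element of $H$, and the translates of the leaves of the previous $y_j$ with $A_j\cap A_i\neq\emptyset$. This is possible since there are at most $(c+2)q$ leaves to avoid. Let $R_i(b)$ be the closed $\delta$--neighborhood, for $f(b)$, of the orbit of the leaf of $y_i$. If the $A_i$ are small enough, this is a neck cover. Its pieces are round cylinders, so $f$ makes it a geometric cover.

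By Lemma~\ref{lemma:invariant} and Proposition~\ref{prop:extend}, this cover extends over $D^n$. We obtain a continuous family of invariant conformal structures on $Y$. Forgetting all necks but a non-separating one shows that each of them is obtained from $S^3$ by removing two disjoint round balls and gluing the boundaries by a Möbius map. It is thus the quotient of $\R^3\setminus\{0\}$ by a contracting similarity, and it contains a unique cylinder metric, namely $|dx|^2/|x|^2$. These metrics extend $f$.
\end{proof}

\begin{theorem}\label{th:main}
Let $V$ be an orientable compression body whose negative boundary is irreducible or empty, and let $Y=\partial_+V$. Let $G$ be a Lie group, $B$ a proper $G$--CW complex, and $E\to B$ a $G$--equivariant $Y$--bundle. Then there is a $G$--equivariant $V$--bundle $W\to B$ with $\partial_+W=E$. Moreover, every diffeomorphism $Y\to E_b$ extends to a diffeomorphism $V\to W_b$.
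\end{theorem}

\begin{proof}
We first identify the fillings. The belt spheres of the $1$--handles of $V$ form a complete system, since $\partial_-V$ is irreducible. Isotope the attaching maps on the $4$--balls to be conformal, and choose a metric on $\partial_-V$ for which the other attaching balls are Euclidean. This presents $V$ as $V(R_0,m_0)$. Let $(R,m)$ be any other neck system with a geometry on $Y$. The two pairs form a geometric cover of $S^0\times Y$. By Proposition~\ref{prop:extend} for the trivial group and Lemma~\ref{lemma:glue}, their fillings are the ends of a bundle over $D^1$ with positive boundary $D^1\times Y$. So there is a diffeomorphism $V\to V(R,m)$ which is the identity on $Y$. Applying this to the image of $(R_0,m_0)$ under a diffeomorphism of $Y$, we see by naturality that this diffeomorphism extends to $V$. The last assertion of the theorem will therefore follow from the first.

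Assume $Y\not\cong S^1\times S^2$. We build a geometric cover of $E$ by induction on the skeleta of $B$. For a cell $G/H\times D^n$, the pull-back of $E$ to $D^n$ is $D^n\times Y$, for some action of $H$ on $Y$. The attaching map pulls the cover already built back to a finite geometric cover of $S^{n-1}\times Y$. By Lemma~\ref{lemma:invariant} and Proposition~\ref{prop:extend}, it extends over $D^n$, and translating by $G$ extends it over the cell. Since each extension is a product on a collar, interior points of the $A_i$ remain interior points in $B$. Lemma~\ref{lemma:glue} now gives $W$.

If $Y\cong S^1\times S^2$, then $V\cong S^1\times D^3$. By Lemma~\ref{lemma:cylinder}, we can choose, cell by cell, a continuous $G$--invariant family of cylinder metrics on the fibres of $E$. Each fibre is then the unit sphere bundle of a natural Euclidean vector bundle over its circle of leaves. Take $W_b$ to be the unit disk bundle.
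\end{proof}

\subsection{Consequences}

\begin{corollary}\label{cor:section}
For $V$ as in Theorem~\ref{th:main}, the map $\BDiff(V)\to\BDiff(Y)$ has a section up to homotopy. The homomorphisms $\pi_i\Diff(V)\to\pi_i\Diff(Y)$ are split surjective for all $i\geq0$. Every action of a compact Lie group on $Y$ extends to $V$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{th:main} with $G$ trivial to the universal bundle over a CW model of $\BDiff(Y)$. By the last assertion of the theorem, the resulting section can be taken to preserve base points, which gives the splittings. For group actions, take $B$ to be a point.
\end{proof}

\begin{remark}
Orientability has been used only to find invariant complete sphere systems. For the trivial group, these exist by Kneser's theorem. So the case $G=1$ of Theorem~\ref{th:main}, and the first two assertions of Corollary~\ref{cor:section}, also hold for non-orientable $V$. We do not treat group actions on non-orientable fibres.
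\end{remark}

Let $X$ be a closed orientable $4$--manifold and $X'\subset X$ a compact codimension--$0$ submanifold such that the closure of $X\setminus X'$ is a disjoint union of $1$--handlebodies. For instance, $X'$ can be the union of the handles of index at most $2$ in a handle decomposition, or a regular neighborhood of the $3$--dimensional pieces of a multisection.

\begin{corollary}
Every $G$--equivariant $X'$--bundle over a proper $G$--CW complex is a subbundle of a $G$--equivariant $X$--bundle. In particular, there is a homomorphism $\pi_0\Diff(X')\to\pi_0\Diff(X)$ which sends each mapping class to the class of an extension.
\end{corollary}

\begin{proof}
The boundary components of the fibres are parametrized by a finite cover of the base, which is a proper $G$--CW complex. Apply Theorem~\ref{th:main} over this cover, and glue using invariant fibrewise collars. For the universal bundle, we get a map $\BDiff(X')\to\BDiff(X)$, which induces the required homomorphism.
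\end{proof}

\subsection{Reducible negative boundaries}

Let $\Diff_\partial(Y)$ be the group of diffeomorphisms fixing $\partial Y$ pointwise, and let $\Diff_\partial(V)$ be its preimage in $\Diff(V)$. If $N=\partial_-V$ is irreducible, the section of Corollary~\ref{cor:section} pulls back to a section of $\BDiff_\partial(V)\to\BDiff_\partial(Y)$. Recall that $V$ is \emph{trivial} if $k=0$ and all the components of $N$, except possibly one, are $3$--balls.

\begin{theorem}\label{th:reducible}
Let $V$ be an orientable compression body with $N=\partial_-V$ reducible.
\begin{enumerate}
\item Every element of $\Diff_\partial(Y)$ extends to $V$ if and only if $V$ is trivial or simply connected.
\item The map $\BDiff_\partial(V)\to\BDiff_\partial(Y)$ has a section up to homotopy if and only if $V$ is trivial.
\end{enumerate}
\end{theorem}

\begin{proof}
If $V$ is trivial, it is a lensed product over a component $N_1$, in which some balls of $N_1\times\{0\}$ are counted in the negative boundary. A diffeomorphism of $Y$ which is the identity on a fixed collar of $\partial Y$ extends by the identity over these balls, and then as a product over $V$. This homomorphism gives the section.

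Now assume that $V$ is not trivial. For a reducible component $N_1$, write $Y=N_1\sharp Y'$. There are two cases.

\emph{First case: $\pi_1(Y')\neq1$ for some reducible component $N_1$.} Then $V$ is not simply connected. We construct a diffeomorphism which does not extend; this also excludes a section. We may assume that all the handles attached to $N_1$ have their feet in a ball. The boundary $T$ of this ball is the connected sum sphere, and it is null-homotopic in $V$. Let $S\subset N_1$ be a sphere, disjoint from the ball, which bounds no ball in $N_1$. It is non-zero in $\pi_2(N_1)$. Choose an arc which leaves $S$, crosses $T$, follows a non-trivial loop of $Y'$, crosses $T$ again and returns to the same side of $S$. Let $f\in\Diff_\partial(Y)$ be the slide of $S$ along this arc: cut along $S$, cap off that side by a ball, drag the ball along the arc, and glue back.

The sphere $f(T)$ is obtained by tubing $T$ to two parallel copies of $S$, along paths which differ by the chosen loop. The universal cover $\widetilde V$ consists of products over the universal covers of the components of $N$, joined along a tree, so $H_2(\widetilde V)$ is the direct sum of their second homology groups. A lift of $f(T)$ is homologous to a sum of two lifts of $\pm S$, lying in different copies of $\widetilde N_1$. Hence $f(T)$ is not null-homotopic in $V$, and $f$ does not extend.

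\emph{Second case: $\pi_1(Y')=1$ for every reducible component.} Then $k=0$ and the components other than $N_1$ are punctured spheres. As $V$ is not trivial, one of them, $N_2$, is reducible, so $N_1$ is a punctured sphere too. Thus $V$ is simply connected and $Y$ is a punctured sphere. By Cerf's theorem \cite{Cerf}, each element of $\Diff_\partial(Y)$ is isotopic to the identity in $\Diff(Y)$, so it extends. It remains to find a bundle which does not extend.

Choose boundary spheres $\partial_1,\partial_2$ of $N_1$ and $\partial_3,\partial_4$ of $N_2$. Realize $Y$ as the complement in $\R^3\cup\{\infty\}$ of small round balls, with boundaries $\partial_j$ and centers $p_j$, where $|p_1|=1$, $p_3=0$, $p_4=\infty$, and $|p_j|>2$ for the other $j$. Letting $p_1$ range over the unit sphere gives a $Y$--bundle $E\to S^2$, whose boundary is trivialized by translations. We use coefficients in $\Z/2$. For $j\neq4$, let $\omega_j\in H^2(E)$ be the pull-back of the generator under the map $y\mapsto(y-p_j)/|y-p_j|$. On a fibre, $\omega_j$ takes the value $1$ on $\partial_j$ and $\partial_4$, and $0$ on the other boundary spheres. So $\omega_1+\omega_2$ and $\omega_3$ vanish on the classes $[\partial N_i]$, which generate the kernel of the surjection $H_2(Y)\to H_2(V)$. Their restrictions to the fibre therefore extend to $V$.

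A section would give a bundle $W$ with structure group $\Diff_\partial(V)$ and $\partial_+W=E$. The exact sequence $0\to H^2(S^2)\to H^2(W)\to H^2(V)\to0$, and the analogous one for $E$, show that both classes extend to $W$. Their product then vanishes on $S^2\times\partial N_1$, since this manifold bounds a component of $\partial_-W$. However, $\omega_3$ is zero on $S^2\times\partial_j$ for $j\notin\{1,3,4\}$. On $S^2\times\partial_1$, the class $\omega_2$ is zero, while $\omega_3$ and $\omega_1$ are the generators of the two factors. So $(\omega_1+\omega_2)\,\omega_3$ takes the value $1$ on $S^2\times\partial N_1$, a contradiction.
\end{proof}

Suppose that $N=P\times I$ and that $P$ contains a sphere, as in the example of Gay discussed in \cite[Section~4.3]{Mou}. By Theorem~\ref{th:reducible}, all elements of $\Diff_\partial(Y)$ extend if and only if $k=0$ and $P$ consists of spheres and disks. The section exists if and only if, in addition, there is only one sphere.

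\end{document}
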